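# Non-splitting in families of ICIS with constant total Milnor number: a gap and two cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho, Nuño-Ballesteros, Oréfice-Okamoto and Tomazella state that an isolated complete intersection singularity (ICIS) cannot split in a family with constant total Milnor number. We show by an example that a key step of their proof is false. We then give short proofs in two cases: curves of any codimension, and families of any dimension cut out by one equation on another family with constant total Milnor number. The second case contains every family in which that step is justified by the absence of other critical values, and it suffices for their two applications. **The statement in full generality is not proved here.**

## 1. Introduction

Gabrielov, Lazzeri and Lê [Ga, La, Le1] proved that an isolated hypersurface singularity does not split in a deformation which preserves the sum of the Milnor numbers. Buchweitz and Greuel [BG, 7.2.5] found that a reduced curve singularity can split in this way, and asked whether a complete intersection can.

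To fix notation, let $\phi_t:\mathbb C^n\to\mathbb C^p$ be holomorphic in $(t,x)$ near the origin, and put $X_t=\phi_t^{-1}(0)$. Suppose that $(X_0,0)$ is a singular ICIS of dimension $d=n-p$, with Milnor number $\mu$. All fibres are taken inside a closed Milnor ball $B$ for $X_0$, and $t$ is always small with respect to $B$. Let $z_1,\dots,z_k$ be the singular points of $X_t$ and $\mu_1,\dots,\mu_k$ their Milnor numbers. The family has *constant total Milnor number* if

$$\mu_1+\dots+\mu_k=\mu\qquad\text{for all } t.$$

The main theorem of [CNOT] asserts that this forces $k=1$. We prove the following part of it.

**Theorem 1.1.** *Let $(X_t)$ have constant total Milnor number. Suppose that one of the following holds.*

*(a) $d\le 1$.*

*(b) The zero sets $Y_t$ of the first $p-1$ components of $\phi_t$ also form a family of ICIS with constant total Milnor number. Here $Y_0$ is allowed to be smooth.*

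*Then $X_t$ has exactly one singular point, and its Milnor number is $\mu$.*

Before testing (b), one may multiply $\phi_t$ by any invertible holomorphic matrix $M(t,x)$. Condition (b) is automatic when $p=1$, and when a single equation is deformed on a fixed ICIS. Case (a) answers the question of Buchweitz and Greuel for curves.

The proof in [CNOT], of which we use the arXiv version, follows Lê. It compares the generic monodromy of $X_0$ with those of the germs $(X_t,z_i)$, and then applies A'Campo's theorem [AC]. Section 2 shows that this comparison tacitly uses (b), and that it can fail without (b). When $d\geq2$ and no choice of equations satisfies (b), we have neither a proof nor a counterexample.

Theorem 1.1 is proved in Section 3, without generic monodromy or A'Campo's theorem. For curves we integrate a generator of the dualizing module and count the zeros of a vector field on a disc. We have not found this argument elsewhere, although its topological step is in [BG]. For (b) we use the irreducibility of the discriminant, which is the idea of Gabrielov and Lazzeri. A related theorem for functions on singular spaces, proved by Lê's method, is in [GLN].

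In the last section we recover the two applications of [CNOT] to functions on an ICIS.

## 2. The generic monodromy in a family

We recall two standard facts.

First, for $d\ge1$ the Milnor fibre of an ICIS is a bouquet of $d$-spheres [Ha]. Their number is the Milnor number, which is positive exactly at singular points. For $d=0$ the Milnor number is the length minus one.

Second, write $\phi_t=(\psi_t,f_t)$, where $f_t$ is the last component, and suppose that $Y_0=\psi_0^{-1}(0)$ is an ICIS. A point $w\in Y_t=\psi_t^{-1}(0)$ is *critical* if $d\phi_t(w)$ has rank less than $p$. Consider the ideal generated by $\psi_t$ and the maximal minors of $d\phi_t$. Its total colength is independent of $t$, and the Lê–Greuel formula computes its local colengths [Gr, Le2]. This gives

$$\mu(Y_0,0)+\mu=\sum_{w\ \mathrm{critical}}\Big(\mu(Y_t,w)+\mu\big(Y_t\cap\{f_t=f_t(w)\},w\big)\Big).\tag{1}$$

**Lemma 2.1.** *Suppose that $(X_t)$ has constant total Milnor number and that $Y_0$ is an ICIS. Then (b) holds if and only if every critical point lies on $X_t$.*

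*Proof.* Singular points of $Y_t$ are critical, so the terms $\mu(Y_t,w)$ in (1) add up to the total Milnor number of $Y_t$. The other terms are all positive, and those with $f_t(w)=0$ already add up to $\mu$. ∎

For $d\geq 1$, choose small disjoint Milnor balls $B_i\subset B$ about the points $z_i$. Let $F$ be a smooth fibre of $\phi_t$ very close to $X_t$. Then $F$ is a Milnor fibre of $X_0$, and $F_i=F\cap B_i$ is a Milnor fibre of $(X_t,z_i)$.

**Lemma 2.2.** *If $d\ge1$ and the total Milnor number is constant, then $X_t$ is connected and $\chi(X_t)=1$.*

*Proof.* Up to homotopy, $X_t$ is obtained from $F$ by collapsing each $F_i$ to a point. Hence it is connected, and

$$\chi(X_t)=\chi(F)+\sum_i\big(1-\chi(F_i)\big)=1+(-1)^d\Big(\mu-\sum_i\mu_i\Big)=1.\qquad∎$$

The *generic monodromy* of [CNOT] is the monodromy along a small circle in a line through $0\in\mathbb C^p$ that is not in the tangent cone of the discriminant. The commutative diagram in the proof of their Theorem 3.1 asserts in particular that

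$$h\circ\iota_i=\iota_i\circ h_i.\tag{2}$$

Here $h$ and $h_i$ are the generic monodromies of $(X_0,0)$ and $(X_t,z_i)$, and $\iota_i:H_d(F_i)\to H_d(F)$ is induced by inclusion.

The circle defining $h$ is chosen before $t$, whereas the circles defining the $h_i$ are chosen after $t$. To identify them one needs to know that $\phi_t$ has no critical value on the line between them. By Lemma 2.1, this is condition (b) for the equations of that line. It does not follow from the hypothesis, and (2) can fail. The following example is modelled on one of Henry [BG, §7].

**Example 2.3.** Let

$$\phi_t=(u,v)=(xy-tz,\ z^2+x^4+y^4).$$

The curve $X_0$ consists of two tacnodes, in the planes $x=0$ and $y=0$, meeting with multiplicity $2$. It has $\delta=6$ and $r=4$ branches, so $\mu=2\delta-r+1=9$. For small $t\ne0$, eliminating $z$ identifies $X_t$ with the four lines $x^2y^2+t^2(x^4+y^4)=0$. Thus $k=1$ and $\mu_1=9$.

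*The monodromy $h_1$ satisfies $h_1^4=1$.* On the smooth surface $u=0$, the function $v$ is a homogeneous quartic in $x,y$ with an isolated critical point. So the discriminant of $\phi_t$ does not contain the line $u=0$. It is invariant under $(u,v)\mapsto(\lambda^2u,\lambda^4v)$, so its components have the form $v=\mathrm{const}\cdot u^2$. Hence the line $u=0$ is generic, and $h_1$ is induced by $(x,y)\mapsto(ix,iy)$.

*The monodromy $h$ has infinite order.* The critical locus of $\phi_0$ is $\{x=y=0\}\cup\{z=0,\ x^4=y^4\}$, so the discriminant is $u(v^2-4u^4)=0$. The region $0<2|u|^2<|v|$ misses the discriminant and has the homotopy type of a torus. Let $a$ and $c$ be the commuting monodromies obtained by turning $u$, respectively $v$, once around $0$ in this region.

The line $u=v$ is generic, so $h=ac$. The circle action $(\lambda x,\lambda y,\lambda^2z)$ gives $a^2c^4=1$. Therefore $h^4=a^2$.

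The fibre over $(0,v)$, with $v\neq0$, consists of two smooth connected curves meeting in two nodes. So $a$ is the product of the Dehn twists about two disjoint circles $\delta_1,\delta_2$, and some loop $\gamma$ crosses each of them once. Orient the circles so that $\langle\gamma,\delta_1\rangle=\langle\gamma,\delta_2\rangle=1$. Then $\delta_1+\delta_2$ is non-zero in rational homology, and $a^m(\gamma)=\gamma\pm m(\delta_1+\delta_2)$. Hence $h$ has infinite order.

Finally, $X_t$ is a weighted cone, so $H_1(F,F_1)=H_1(X_t)=0$ and $\iota_1$ is onto. Equation (2) would then give $h^4=1$. So (2) is false for this family.

The example refutes this step of the proof. It does not refute the non-splitting statement.

## 3. Main theorem

The singular points of $X_t$ tend to $0$ with $t$, so we may shrink $B$ whenever convenient. Since $\mu>0$, we have $k\ge1$, and it suffices to prove $k\le 1$.

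If $d=0$, let $X_t$ have $N$ points. Their lengths add up to $\mu+1$, so their Milnor numbers add up to $\mu+1-N$. Hence $N=1$. From now on $d\geq1$.

### 3.1. Curves

Let $(C,z)$ be a reduced curve germ, with local ring $(\mathcal O,\mathfrak m)$. Its dualizing module $\omega$ consists of the meromorphic forms $\eta$ on the normalization such that

$$\sum_{q\mapsto z}\operatorname{Res}_q(f\eta)=0\qquad\text{for all } f\in\mathcal O.$$

The holomorphic forms on the normalization are a submodule of codimension $\delta(C,z)$. At each point of the complete intersection $X_t$, the module $\omega$ is generated by the form

$$\Omega_t=\frac{dx_1\wedge\dots\wedge dx_n}{d\phi_{t,1}\wedge\dots\wedge d\phi_{t,p}}.$$

On the smooth locus this form has no zeros or poles, and it depends holomorphically on $t$. For these facts see [Se, Ch. IV], [AK] and [BG, §1].

**Lemma 3.1.** *Let $(C,z)$ be singular, with $r$ branches, and suppose $\omega=\mathcal O\,\Omega$.*

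*(i) The form $\Omega$ has a pole on every branch.*

*(ii) If $\mu(C,z)\ge2$, every vector of $\mathbb C^r$ with sum zero is the vector of residues of a form in $\mathfrak m\Omega$.*

*Proof.* (i) The holomorphic forms are a proper submodule of $\mathcal O\Omega$, so they lie in $\mathfrak m\Omega$. Apply this to a holomorphic form which is non-zero at every point over $z$.

(ii) Take coordinates $s,s'$ on two different branches. The form equal to $ds/s$ on the first, to $-ds'/s'$ on the second and to $0$ on the others belongs to $\omega$. If it were not in $\mathfrak m\Omega$, it would generate $\omega$. That would force $r=2$ and $\delta=1$, hence $\mu=2\delta-r+1=1$. So all such forms lie in $\mathfrak m\Omega$, and their residue vectors span the required space. ∎

Part (ii) is a form of the known indecomposability of Gorenstein curve singularities other than the node [AFS, Proposition 2.1].

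*Proof of Theorem 1.1 for $d=1$.* We may assume $\mu\geq2$, since $k\le\mu$. Let $\gamma_1(t),\dots,\gamma_r(t)$ be the boundary circles of $X_t$. They vary smoothly with $t$.

**Step 1: a generator with no boundary periods.** For a holomorphic function $e$ on $B$, put

$$P_t(e)=\Big(\int_{\gamma_j(t)}e\,\Omega_t\Big)_{j=1,\dots,r}.$$

By the residue theorem and the definition of $\omega$, this vector lies in the hyperplane $V\subset\mathbb C^r$ of vectors with sum zero. By Lemma 3.1(ii), there are $e_1,\dots,e_{r-1}$ vanishing at $0$ such that the $P_0(e_i)$ form a basis of $V$. The $P_t(e_i)$ are then a basis for small $t$. So there are continuous functions $a_i(t)$ such that

$$\eta_t=\Big(1+\sum_i a_i(t)e_i\Big)\Omega_t$$

has period zero on every $\gamma_j(t)$.

On each branch of $X_0$, the form $\eta_0$ has a pole with zero residue. Hence $\eta_0=dg_0$ for a meromorphic function $g_0$ with a pole. These germs do not depend on $B$. Shrink $B$ so that $g_0$ and $1+\sum a_i(0)e_i$ have no zeros. For small $t$, the form $\eta_t$ then generates $\omega$ at every point of $X_t$.

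**Step 2: $X_t$ is a tree of discs.** Let $C_j$ be the components of the normalization of $X_t$. Each has non-empty boundary, so $\chi(C_j)\le1$. Call a point of $C_j$ *marked* if it lies over some $z_i$, and let $k_j$ be the number of marked points of $C_j$.

Form the graph $G$ whose vertices are the $C_j$ and the $z_i$, with one edge for each marked point. By Lemma 2.2, $G$ is connected and

$$1=\chi(X_t)=\chi(G)+\sum_j\big(\chi(C_j)-1\big).$$

Hence $G$ is a tree and each $C_j$ is a disc. We number the discs so that $\partial C_j=\gamma_j(t)$. The equality $\chi(G)=1$ reads

$$k-1=\sum_j(k_j-1).\tag{3}$$

**Step 3: $\eta_t$ is exact.** Label each edge of $G$ by the residue of $\eta_t$ at the corresponding marked point. The labels at a vertex $z_i$ add up to zero because $\eta_t\in\omega$. The labels at a vertex $C_j$ add up to zero by Step 1. Removing leaves one at a time shows that all labels are zero.

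Thus $\eta_t=dg_t$ on $C_j$, with $g_t$ meromorphic. By Lemma 3.1(i), $g_t$ has a pole at every marked point. Choose the constant of integration so that $g_t|_{\gamma_j(t)}$ tends uniformly to $g_0|_{\gamma_j(0)}$ as $t\to0$.

**Step 4: counting zeros.** Consider the vector field

$$\xi_t=g_t/dg_t$$

on the disc $C_j$. It is holomorphic, because $dg_t=\eta_t$ has no zeros, and it has a simple zero at each pole of $g_t$. So it has at least $k_j$ zeros.

For $t=0$ it has exactly one zero, because $g_0$ has one pole and no zeros. For small $t$, it has no zeros on $\gamma_j(t)$, and its winding number relative to the tangent of $\gamma_j(t)$ is the same as for $t=0$. By the Poincaré–Hopf formula, it still has exactly one zero.

Hence $k_j\le1$ for all $j$, and (3) gives $k\le1$. ∎

### 3.2. One equation on a family with constant total Milnor number

Add parameters to $(\phi_t(x),t)$ to obtain a versal deformation of $X_0$. Let $S$ be its base and $\Delta\subset S$ its discriminant. Write $S=\mathbb D\times S'$, where $\mathbb D$ is a disc in the last coordinate of $\mathbb C^p$ and $S'$ is a ball in all the other coordinates.

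Since $X_0$ and $Y_0$ are ICIS, the disc $\mathbb D\times\{0\}$ meets $\Delta$ only at $0$. We may therefore assume that $\partial\mathbb D\times S'$ misses $\Delta$.

For generic $s'$, the disc $\mathbb D\times\{s'\}$ meets $\Delta$ transversally, at points whose fibres have a single node. A distinguished system of paths to these points gives vanishing cycles $\delta_1,\dots,\delta_N$ in $H=H_d(F;\mathbb Q)$. We use three standard results of Picard–Lefschetz theory [Lo, Chapters 4, 5 and 7].

1. The $\delta_j$ span $H$. This expresses the vanishing of $H_d$ for the Milnor fibre of $Y_0$.
2. The monodromy group is generated by the transformations $v\mapsto v\pm\langle v,\delta_j\rangle\delta_j$. This holds because loops in the generic disc generate $\pi_1(S\smallsetminus\Delta)$.
3. Up to sign, the $\delta_j$ lie in one orbit of the monodromy group. This holds because $\Delta$ is irreducible.

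*Proof of Theorem 1.1 in case (b).* Fix $t$, and let $s_t=(0,s'_t)\in S$ be the point whose fibre is $X_t$. By Lemma 2.1, the disc $\mathbb D\times\{s'_t\}$ meets $\Delta$ only at $s_t$.

Take a generic $s'$ very close to $s'_t$. All the points of $\Delta$ on $\mathbb D\times\{s'\}$ are then close to $s_t$, and we choose the base point and the paths close to $s_t$ as well. Over these paths the fibres are transverse to the spheres $\partial B_i$ and smooth outside the balls $B_i$. So each $\delta_j$ lies in one of the subspaces

$$H_i=\operatorname{im}\big(H_d(F_i;\mathbb Q)\to H\big).$$

By fact 1, the $H_i$ span $H$. Since $\dim H_i\le\mu_i$ and $\sum\mu_i=\dim H$, we get

$$H=H_1\oplus\dots\oplus H_k,\qquad \dim H_i=\mu_i>0.$$

The summands are orthogonal because the $F_i$ are disjoint. Each transformation in fact 2 therefore preserves every $H_i$, and so does the whole monodromy group. By fact 3, all the $\delta_j$ lie in a single $H_i$. By fact 1 this $H_i$ is $H$, so $k=1$. ∎

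## 4. Applications

Both statements below are from [CNOT, §4], where they are deduced from the general non-splitting assertion. They need only Theorem 1.1(b).

Fix an ICIS $(Y,0)=(\psi^{-1}(0),0)$ of positive dimension. Let $f(t,x)=f_t(x)$ be a holomorphic family of functions on $Y$ with $f_t(0)=0$. Assume that the origin is a critical point of every $f_t$, and an isolated critical point of $f_0$.

### 4.1. Critical points in one fibre

**Corollary 4.1.** *If every critical point of $f_t$ lies in $f_t^{-1}(0)$, then the origin is the only critical point of $f_t$.*

*Proof.* Put $Y_t=Y$ and $X_t=Y\cap f_t^{-1}(0)$. By hypothesis, the critical points of $f_t$ are exactly the singular points of $X_t$. Cancelling $\mu(Y,0)$ in (1) shows that $(X_t)$ has constant total Milnor number. Now apply Theorem 1.1(b). ∎

### 4.2. The radical of the Jacobian ideal

Let $J\subset\mathcal O_{\mathbb C\times Y,0}$ be generated by the maximal minors of the Jacobian matrix of $(\psi,f_t)$ with respect to $x$.

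**Corollary 4.2.** *If $\partial f/\partial t\in\sqrt J$, then $V(J)=\mathbb C\times\{0\}$ as germs.*

*Proof.* The germ $V(J)$ contains the $t$-axis and meets $t=0$ only at the origin, so it is a curve. Let $(t(\tau),x(\tau))$ parametrize one of its branches.

If $x(\tau)\equiv0$, then $f$ vanishes on the branch. Otherwise, for $\tau\neq0$, the point $x(\tau)$ is a smooth point of $Y$ at which $f_{t(\tau)}$ is critical. Hence

$$\frac{d}{d\tau}f\big(t(\tau),x(\tau)\big)=\frac{\partial f}{\partial t}\,t'(\tau)=0,$$

and again $f$ vanishes on the branch. So every critical point of $f_t$ lies in $f_t^{-1}(0)$, and Corollary 4.1 applies. ∎
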